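\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\End}{{\sf End}}
\DeclareMathOperator{\rad}{{\sf rad}}
\DeclareMathOperator{\Rep}{{\sf Rep}}
\DeclareMathOperator{\diag}{{\sf diag}}
\newcommand{\sk}[2]{\langle{#1}\mid{#2}\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Ho}{{\sf H}}
\newcommand{\Su}{{\sf S}}
\newcommand{\Se}{{\sf S}_\exists}
\newcommand{\Pu}{{\sf P}_{\sf u}}
\newcommand{\Is}{{\sf I}_{\sf s}}
\newcommand{\Sf}{{\sf S}_{1{\sf f}}}
\newcommand{\Sq}{{\sf S}_{1{\sf q}}}
\newcommand{\We}{{\sf W}_\exists}

\begin{document}

\title[Representable regular $\ast$-rings and CMILs]{An elementary approach to representable regular rings and complemented modular lattices with involution}
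\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrmann and Semenova determined the $\exists$-semivariety generated by the regular $\ast$-rings, or the complemented modular lattices with involution, which have a faithful representation within a given class of pre-hermitian spaces. Their description is proved here, for arbitrary classes, from linear algebra and the Theorem of \L o\'s. They also state, as a consequence, that representability is inherited by homomorphic images if the class of spaces is closed under ultraproducts and non-degenerate finite-dimensional subspaces. This is shown to fail, both for rings and for lattices. It becomes true if the class is closed under subquotients, too.
\end{abstract}

\maketitle

\section{Introduction}

A vector space with a non-degenerate orthosymmetric form carries two kinds of algebraic structure: endomorphisms with their adjoints, and subspaces with their orthogonals. Accordingly, such spaces serve to represent regular $\ast$-rings and complemented modular lattices with involution (CMILs). From the point of view of Universal Algebra, one asks whether representability passes to homomorphic images, and whether all representable structures can be built from finite-dimensional ones.

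For $\ast$-regular rings these questions were studied by Micol \cite{Mi}, using a method of Tyukavkin \cite{Ty} (cf. also \cite{GMM}), and by Herrmann and Semenova \cite{HS1}. For lattices they were studied in terms of synthetic geometry by Herrmann and Roddy \cite{HR} and Herrmann \cite{He}. The general answer is the main theorem of Herrmann and Semenova \cite[Theorem 11.3]{HS}. It gives four descriptions of the class generated, under homomorphic images, regular [complemented] subalgebras and ultraproducts, by the structures representable within a class $\mc S$ of spaces. The proof in \cite{HS} uses atomic extensions, saturated ultrapowers, and a calculus of class operators obtained by the method of diagrams. For lattices, both main steps are taken from the theory of orthogeometries, namely from the proofs of \cite[Theorems 2.1, 13.1, 16.3]{He}. Later work, such as \cite{HN}, quotes these results; we know of no other proof in this generality.

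Our main aim is to prove the equality of the four classes (Theorem \ref{main}) without any of these tools. There are two new ingredients. The first is a descending chain $U_0\supseteq U_1\supseteq\dots\supseteq V$ in an ultrapower of $V$, such that each $U_k$ is an ultraproduct of finite-dimensional spaces and each endomorphism of $V$ maps $U_{k+1}$ into $U_k$. Every operation, including the choice of a complement or a quasi-inverse, costs only finitely many steps along the chain. This replaces saturation and atomic extensions. The second concerns homomorphic images of lattices: every join can be made a direct sum, and the components of a vector in a direct sum are unique. This replaces the geometric argument. The required facts on class operators then come out of one cycle of inclusions.

We also have to make a correction. The last sentence of \cite[Theorem 11.3]{HS} asserts that the structures representable within $\mc S$ are already closed under homomorphic images if $\mc S$ is closed under ultraproducts and non-degenerate finite-dimensional subspaces. The proof given there does not address this point, and the assertion is false, for rings as well as for lattices (Proposition \ref{counter}). Corollary \ref{semi} repairs it, either by strengthening the hypothesis or by admitting homomorphic images in the conclusion.

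The division of the proof into two main steps is that of \cite{HS}. So are, in essence, the ring case of Theorem \ref{hom} and the idea of mapping an approximating operator to its limit, which goes back to \cite{Ty,Mi}. That a direct approximation is possible if regularity and complements are disregarded is noted in \cite[Remark 10.2]{HS}. A two-sided condition on subspaces like our relation $X\to a$ occurs in a passage which is commented out in the source file of \cite{HS}.

Sections 2 and 3 collect definitions and elementary facts. Homomorphic images are treated in Section 4, approximation in Section 5, and the theorem is derived in Section 6. The counterexample is given in the Appendix; the proof of the theorem does not depend on it. Statements on lattices and on rings are made simultaneously, with the ring version in brackets.

\section{Pre-hermitian spaces}

Fix a commutative $\ast$-ring $\Lambda$ with unit. A \emph{$\ast$-$\Lambda$-algebra} is an associative unital $\Lambda$-algebra with an involution such that $(\lambda r)^\ast=\lambda^\ast r^\ast$. A \emph{space} will always be a pre-hermitian space over $\Lambda$. This is a right vector space $V=V_F$ over a $\ast$-$\Lambda$-algebra $F$ which is a division ring, together with a biadditive form such that, for some $\varepsilon\in F$,
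\[
\sk{u\lambda}{v\mu}=\lambda^\ast\sk uv\mu,\qquad \sk vu=\varepsilon\sk uv^\ast,\qquad V^\perp=0.
\]
Here $u\perp v$ means $\sk uv=0$. Orthogonality and adjointness are symmetric relations. We admit $V=0$, so that one-element structures will be representable.

A subspace $W$ is \emph{closed} if $W=W^{\perp\perp}$, that is, if it is the orthogonal of some set. Its \emph{radical} is $\rad W=W\cap W^\perp$. The \emph{subquotient} $W/\rad W$ is a space, isomorphic to any complement of $\rad W$ in $W$. Let $\mb O(V)$ be the set of finite-dimensional subspaces with radical $0$.

\begin{proposition}\label{basic}
Let $V$ be a space.
\begin{enumerate}
\item Vectors $u_1,\dots,u_n$ form a basis of some $U\in\mb O(V)$ if and only if their Gram matrix $G$ is invertible. In this case $V=U\oplus U^\perp$, and $\dim(X^\perp\cap U)=n-\dim X$ for all subspaces $X\subseteq U$. The endomorphism of $U$ with matrix $N$ has the adjoint $G^{-1}N^\dagger G$, where $N^\dagger$ is the conjugate transpose.
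\item Every finite subset of $V$ is contained in some $U\in\mb O(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
These facts are standard, cf. \cite[Chapter I]{Gr}. For (i), observe that the form is given in coordinates by $\lambda^\dagger G\mu$. For (ii), let $X$ be finite-dimensional and $0\neq v\in\rad X$. If $w\not\perp v$, then $\rad(X+wF)$ is a proper subspace of $\rad X$. Repeat until the radical is $0$.
\end{proof}

\section{Representations and ultraproducts}

A \emph{CMIL} is a complemented modular lattice, with bounds $0,1$ as constants, together with an order reversing map $a\mapsto a'$ such that $a''=a$. Joins and meets are written $a+b$ and $ab$. Intervals of a CMIL are complemented. A congruence $\theta$ is determined by the class of $0$, since $a\mathrel\theta b$ if and only if $c\mathrel\theta0$ for a complement $c$ of $ab$ in $[0,a+b]$. A ring is \emph{regular} if each $r$ has a \emph{quasi-inverse} $s$, that is, $rsr=r$. In a regular ring, every finitely generated left ideal is generated by an idempotent \cite[Theorem 1.1]{Go}.

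From now on, a \emph{structure} is a CMIL [a regular $\ast$-$\Lambda$-algebra]. A \emph{representation} in $V$ is a homomorphism $\eta$ into the bounded lattice of subspaces [the $\Lambda$-algebra of endomorphisms] of $V$ such that $\eta(a')=\eta(a)^\perp$ [$\eta(r^\ast)$ is the adjoint of $\eta(r)$]. It is \emph{faithful} if it is injective; then we identify the structure with its image. In the lattice case it suffices to check $0$, joins and the involution, since $ab=(a'+b')'$.

For a finite-dimensional space $U$, let $\mb A(U)$ be the lattice $\mb L(U)$ of all subspaces [the algebra $\End^\ast(U)$ of all endomorphisms], with its natural involution. By Proposition \ref{basic}, this is a structure. For $U\neq0$ it is \emph{strictly simple}, that is, simple as a lattice [ring], and it is of finite dimension [artinian].

Spaces are considered as two-sorted, with one sort for vectors and one for scalars. By the Theorem of \L o\'s \cite[Theorem 9.5.1]{Ho}, an ultraproduct $\prod V_i/\mc U$ of spaces is a space. Ultraproducts of subspaces [endomorphisms] of the $V_i$ are subspaces [endomorphisms] of $\prod V_i/\mc U$, and their formation commutes with finite sums, finite intersections and orthogonals [the algebra operations and adjoints]. Hence:

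\begin{proposition}\label{los}
Faithful representations of structures $A_i$ in spaces $V_i$ yield a faithful representation of $\prod A_i/\mc U$ in $\prod V_i/\mc U$.
\end{proposition}

We regard $V$ as a subset of any ultrapower $\hat V$, and we write $\hat X$ and $\hat p$ for the ultrapowers of a subspace $X$ and an endomorphism $p$.

\section{Homomorphic images}

\begin{theorem}\label{hom}
Let the structure $A$ be faithfully represented in $V$, and let $\theta$ be a congruence of $A$. Then $A/\theta$ has a faithful representation in $W/\rad W$ for some closed subspace $W$ of an ultrapower of $V$.
\end{theorem}

\begin{proof}
For a lattice, put $\mc D=\{d\in A\mid d\mathrel\theta1\}$. For a ring, let $J=J^\ast$ be the ideal of $\theta$ and put $\mc D=\{\ker b\mid b\in J\}$; note that $\ker b=(b^\ast V)^\perp$. Any finitely many elements of $J$ generate a left ideal $Ae$ with idempotent $e\in J$, and then their kernels intersect in $\ker e=(1-e)V$. So in both cases $\mc D$ consists of closed subspaces and is closed under finite intersections.

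Choose an ultrafilter $\mc U$ on $\mc D$ containing all sets $\{c\in\mc D\mid c\subseteq d\}$, $d\in\mc D$. In $\hat V=V^{\mc D}/\mc U$ consider the closed subspace
\[
W=\bigcap_{d\in\mc D}\hat d .
\]
If $v_d\in d$ for each $d\in\mc D$, then the class $[v_d]$ of this family belongs to $W$.

\emph{Rings.} $W$ consists of the vectors annihilated by all $\hat b$, $b\in J$. It is invariant under $A$ since $J$ is an ideal, and so is $\rad W$ since $A$ is closed under adjoints. Thus $A/J$ is represented in $W/\rad W$. Let $r\notin J$. For $d=(1-e)V\in\mc D$, with $e$ as above, the element $(1-e)^\ast r(1-e)$ is congruent to $r$, hence non-zero. So there are $u_d,v_d\in d$ with $\sk{u_d}{rv_d}\neq0$. Then $u=[u_d]$ and $v=[v_d]$ are in $W$ and $\sk u{\hat rv}\neq0$. Therefore the representation is faithful.

\emph{Lattices.} Put $a_W=\hat a\cap W$. We claim that
\begin{equation}\label{joinW}
(a+b)_W=a_W+b_W\quad\text{for all }a,b\in A.
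\end{equation}
Only $\subseteq$ needs proof. Replacing $b$ by a complement of $ab$ in $[0,b]$, we may assume $ab=0$. Let $z$ be a complement of $a+b$, and let $v\in(a+b)_W$. For any $d\in\mc D$ one has $c=ad+bd+z\in\mc D$, and $(a+b)c=ad+bd$ by modularity. Hence $v\in\widehat{ad}+\widehat{bd}$. This means that the two components of $v$ in $\hat a\oplus\hat b$ lie in $\hat d$. They do not depend on $d$, so they lie in $W$. This proves \eqref{joinW}.

Let $\eta(a)$ be the image of $a_W$ in $W/\rad W$. Then $\eta$ preserves $0$ and joins, and $\eta(a')\subseteq\eta(a)^\perp$. For the reverse inclusion, let $v\in W$ be orthogonal to $a_W$ and choose a complement $b$ of $a$. By \eqref{joinW},
\[
W=a_W+b_W=(a')_W+(b')_W .
\]
Write $v=v_1+v_2$ with $v_1\in(a')_W$ and $v_2\in(b')_W$. Then $v_2=v-v_1$ is orthogonal to both $a_W$ and $b_W$, so $v_2\in\rad W$. Thus $\eta$ is a representation.

It remains to show that $\eta(a)=0$ if and only if $a\mathrel\theta0$. If $a\mathrel\theta0$, then $a'\in\mc D$, so $\hat a\perp W$ and $\eta(a)=0$. Otherwise $ad\not\leq d'$ for each $d\in\mc D$, because $ad\mathrel\theta a$ and $d'\mathrel\theta0$. So there are $u_d\in ad$ and $v_d\in d$ with $u_d\not\perp v_d$. Then $[u_d]\in a_W$ is not orthogonal to $[v_d]\in W$, and $\eta(a)\neq0$.
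\end{proof}

\section{Approximation in finite dimension}

\begin{lemma}\label{chain}
Every space $V$ has an ultrapower $\hat V=V^I/\mc U$ with subspaces $U_k=\prod_{i\in I}U_{ik}/\mc U$, $k<\omega$, where $U_{ik}\in\mb O(V)$, such that
\[
V\subseteq U_{k+1}\subseteq U_k\quad\text{and}\quad \hat p\,U_{k+1}\subseteq U_k\quad\text{for all }k<\omega,\ p\in\End(V).
\]
\end{lemma}

\begin{proof}
Let $I$ consist of the triples $i=(E,P,n)$ with $E\subseteq V$ and $P\subseteq\End(V)$ finite and $n<\omega$. It is directed under the componentwise order; let $\mc U$ be an ultrafilter containing all sets $\{j\mid j\geq i\}$. Given $i$, use Proposition \ref{basic}(ii) to choose $U_{in}\supseteq E$ and then, for $k=n-1,\dots,0$,
\[
U_{ik}\supseteq U_{i,k+1}+\sum_{p\in P}p\,U_{i,k+1}.
\]
Put $U_{ik}=U_{in}$ for $k>n$. For fixed $v$, $p$ and $k$, one has $v\in E$, $p\in P$ and $n>k$ for almost all $i$.
\end{proof}

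\begin{theorem}\label{approx}
A structure $A$ which is faithfully represented in $V$ is a homomorphic image of a complemented $[$regular$]$ subalgebra of an ultraproduct of structures $\mb A(U)$, $U\in\mb O(V)$.
\end{theorem}

\begin{proof}
Take the chain of Lemma \ref{chain}. All $U_k$ are non-degenerate, and the structure $M=\prod\mb A(U_{i0})/\mc U$ is faithfully represented in $U_0$. We define a relation $\to$ between $M$ and $A$, show that it is a homomorphism from its domain $B$ onto $A$, and show that $B$ is complemented [regular]. The relation will require a condition to hold at some level $k$; it then holds at all larger levels.

\emph{Rings.} Write $x\to r$ if, for some $k$, $x$ agrees with $\hat r$ and $x^\ast$ agrees with $\hat r^\ast$ on $U_k$. Then $r$ is the restriction of $x$ to $V$, so it is unique. Clearly, $\to$ respects the unit, the linear operations and the involution. If $x\to r$ and $y\to s$ at level $k$, then $xy\to rs$ at level $k+1$, since $\hat s$ and $\hat r^\ast$ map $U_{k+1}$ into $U_k$. Given $r\in A$, let $x\in M$ be the restriction of $\hat r$ to $U_0$, followed by the orthogonal projection onto $U_0$. Its adjoint arises from $\hat r^\ast$ in the same way, so $x\to r$ at level $1$.

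Now let $x\to r$. Choose $s$ with $rsr=r$ and $y$ with $y\to s$. Then $c=x-xyx\to0$, say at level $k$. This means $c=ece$, where $1-e\in M$ is the orthogonal projection onto $U_k$. If $z$ is a quasi-inverse of $c$ in $M$, then so is $eze$, and $eze\to0$. Hence
\[
y+(1-yx)\,eze\,(1-xy)
\]
belongs to $B$, and it is a quasi-inverse of $x$.

\emph{Lattices.} The involution of $M$ is $X'=X^\perp\cap U_0$. For $a\in A$ put $a_k=\hat a\cap U_k\in M$, and let $a'_k$ stand for $(a')_k$. We have
\begin{equation}\label{joink}
(a+b)_{k+1}\subseteq a_k+b_k .
\end{equation}
Indeed, let $p$ be a linear projection of $V$ onto $a$ which annihilates a complement of $ab$ in $b$. For $v\in(a+b)_{k+1}$ one has $\hat pv\in a_k$ and $v-\hat pv\in b_k$.

Write $X\to a$ if, for some $k$,
\[
a_k\subseteq X\quad\text{and}\quad a'_k\perp X .
\]
Then $a\subseteq X\cap V\subseteq(a')^\perp=a$, so $a$ is unique. Clearly, $0\to0$, and $X\to a$ implies $X'\to a'$. If $X\to a$ and $Y\to b$ at level $k$, then $X+Y\to a+b$ at level $k+1$, by \eqref{joink} and $(a+b)'=a'b'$. Finally, $a_0\to a$ for all $a\in A$. Thus $B$ is a subalgebra which is mapped onto $A$.

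Now let $X\to a$ at level $k$, and let $b$ be a complement of $a$. By \eqref{joink},
\[
U_{k+1}\subseteq a_k+b_k\quad\text{and}\quad U_{k+1}\subseteq a'_k+b'_k .
\]
Put $P=b_{k+1}$ and $Q=b'_{k+1}$. A vector in $X\cap P$ lies in $U_{k+1}$ and is orthogonal to both $a'_k$ and $b'_k$, so it is $0$. In the same way, $X'\cap Q=0$. Thus we have in $M$
\[
XP=0,\qquad X+Q'=1,\qquad P\leq Q'.
\]
Let $Z$ be a complement of $P+XQ'$ in $[0,Q']$. By modularity, $Y=P+Z$ is a complement of $X$. Since $P\leq Y\leq Q'$, we have $Y\to b$ at level $k+1$. Hence $Y\in B$.
\end{proof}

\section{Classes of representable structures}

We use the class operators of \cite{HS}, always including isomorphic copies. For structures, $\Ho$, $\Se$ and $\Pu$ form homomorphic images, complemented [regular] subalgebras and ultraproducts. An \emph{$\exists$-semivariety} is a class closed under all three, and $\We(\mc C)$ is the least one containing $\mc C$. For spaces, the operators are:
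\begin{itemize}
\item $\Pu$: ultraproducts;
\item $\Su$: two-sorted substructures which are spaces (so the division ring may shrink);
\item $\Sf$: non-degenerate finite-dimensional subspaces;
\item $\Sq$: subquotients $W/\rad W$ of closed subspaces $W$;
\item $\Is$: spaces obtained by \emph{scaling}, that is, by passing to the form $\mu\sk uv$ and the involution $\lambda\mapsto\mu\lambda^\ast\mu^{-1}$ for some $\mu\neq0$.
\end{itemize}
Scaling changes neither orthogonals nor adjoints. One has $\Sf\subseteq\Sq\subseteq\Su$. As usual, $\Pu\Pu=\Pu$, $\Pu\Su\subseteq\Su\Pu$ and $\Pu\Se\subseteq\Se\Pu$.

For a class $\mc S$ of spaces, let $\Rep(\mc S)$ consist of the structures which have a faithful representation in a member of $\mc S$. This is the class $\mc L(\mc S)$ [$\mc R(\mc S)$] of \cite{HS}. Put
\[
\mc F(\mc S)=\{\mb A(U)\mid U\in\Sf(\mc S)\}.
\]

\begin{lemma}\label{gram}
Let $\mc S$ be a class of spaces.
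\begin{enumerate}
\item $\Sf\Pu(\mc S)\subseteq\Pu\Sf(\mc S)$ and $\mc F(\Su\Pu\mc S)\subseteq\Se\Pu\mc F(\mc S)$.
\item $\mc F(\mc S)\subseteq\Ho\Rep(\mc S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the space $U_K$, with basis $u_1,\dots,u_n$, be a substructure of $V_F=\prod V_i/\mc U$, $V_i\in\mc S$. The Gram matrix is invertible over $K$, hence over $F$. So the $u_j$ are a basis of the subspace $UF\in\mb O(V)$. Extension of scalars embeds $\mb A(U)$ into $\mb A(UF)$; the involution is preserved by the formulas for dimensions and adjoints in Proposition \ref{basic}(i). For almost all $i$, representatives of the $u_j$ have an invertible Gram matrix and so form a basis of some $U_i\in\mb O(V_i)$. Then $UF=\prod U_i/\mc U$, which proves the first inclusion (take $K=F$). Each subspace or endomorphism of $UF$ is given by $n$ vectors, so $\mb A(UF)\cong\prod\mb A(U_i)/\mc U$. This proves the second.

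(ii) Let $V_F\in\mc S$ and $U\in\mb O(V)$; we may assume $U\neq V$. Let $C$ be the two-element lattice of the subspaces $0$ and $U^\perp$ [the center of $F$, acting on $U^\perp$ by scalar multiplication]. Then $\mb A(U)\times C$ is faithfully represented in $U\oplus U^\perp=V$.
\end{proof}

\begin{theorem}[Herrmann and Semenova]\label{main}
For every class $\mc S$ of pre-hermitian spaces over $\Lambda$ one has, both for CMILs and for regular $\ast$-$\Lambda$-algebras,
\[
\Rep(\Sq\Pu\mc S)=\Rep(\Su\Pu\Is\mc S)=\We(\Rep(\mc S))=\We(\mc F(\mc S)).
\]
This class is also equal to $\Ho\Se\Pu\mc F(\mc S)$ and to $\Ho\Rep(\Pu\Sf\mc S)$.
\end{theorem}

\begin{proof}
Put $\mc K=\Rep(\Su\Pu\Is\mc S)$ and $\mc F=\mc F(\mc S)=\mc F(\Is\mc S)$. Since $\Su\Pu\Is\mc S$ is closed under $\Su$ and $\Pu$, Proposition \ref{los} and Theorem \ref{hom} show that $\mc K$ is an $\exists$-semivariety. Now
\begin{align*}
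\mc K&\subseteq\Ho\Se\Pu\mc F&&\text{by Theorem \ref{approx} and Lemma \ref{gram}(i)}\\
&\subseteq\Ho\Rep(\Pu\Sf\mc S)&&\text{by Proposition \ref{los}}\\
&\subseteq\Rep(\Sq\Pu\Sf\mc S)&&\text{by Theorem \ref{hom}}\\
&\subseteq\Rep(\Sq\Pu\mc S)\subseteq\mc K.
\end{align*}
For the last line, observe that each member $Y$ of $\Pu\Sf\mc S$ is an orthogonal summand of some $Z\in\Pu\mc S$, so closed subspaces of $Y$ are closed in $Z$. Thus all these classes coincide. Finally, by Lemma \ref{gram}(ii),
\[
\mc K=\Ho\Se\Pu\mc F\subseteq\We(\mc F)\subseteq\We(\Rep(\mc S))\subseteq\mc K.\qedhere
\]
\end{proof}

The following is immediate and takes the place of the last sentence of \cite[Theorem 11.3]{HS}.

\begin{corollary}\label{semi}
If $\mc S$ is closed under $\Pu$ and $\Sf$, then $\Ho\Rep(\mc S)=\Rep(\Su\Pu\Is\mc S)$, and this is an $\exists$-semivariety generated by its strictly simple finite-dimensional $[$artinian$]$ members $\mb A(U)$, $U\in\mc S$. If $\mc S$ is also closed under $\Sq$, for example if it is closed under all non-degenerate subspaces, then $\Ho\Rep(\mc S)=\Rep(\mc S)$.
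\end{corollary}

One also obtains a $1$-$1$-correspondence of the kind considered in \cite[Theorem 11.6]{HS}. Let $\mc S_{\sf f}$ denote the class of finite-dimensional members of $\mc S$.

\begin{corollary}
Let $\mc V$ be an $\exists$-semivariety generated by structures of the form $\mb A(U)$. There is exactly one class $\mc S=\Su\Pu\Is(\mc S_{\sf f})$ such that $\Rep(\mc S)=\mc V$ and such that $\mc S$ contains every finite-dimensional $U$ with $\mb A(U)\in\Rep(\mc S)$.
\end{corollary}

\begin{proof}
The conditions force $\mc S_{\sf f}$ to be the class $\mc S_0$ of all finite-dimensional $U$ with $\mb A(U)\in\mc V$. Conversely, for $\mc S=\Su\Pu\Is(\mc S_0)$ the theorem gives $\Rep(\mc S)=\We(\Rep(\mc S_0))=\mc V$, and so $\mc S_{\sf f}=\mc S_0$.
\end{proof}

\appendix
\section{Finite-dimensional subspaces do not suffice}

\begin{proposition}\label{counter}
For $\Lambda=\mb Z$ there is a class $\mc S$ of anisotropic spaces, closed under $\Pu$ and $\Sf$, such that $\Rep(\mc S)$ is not closed under $\Ho$, neither for rings nor for lattices.
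\end{proposition}

To pass from rings to lattices we use \cite[Fact 6.1 and Theorem 6.2]{HN}. Let $R$ be a simple regular $\ast$-ring in which $r^\ast r=0$ implies $r=0$, and let its ortholattice of principal right ideals have height at least $3$. If this ortholattice has a faithful representation in an anisotropic space, then $R$ has one in the same space.

\begin{proof}
The idea is that, in residue characteristic $2$, the value $\sk vv$ may determine the vector $v$ up to smaller terms.

\emph{The space.} Take indeterminates $\varpi,z_1,z_2,\dots$ and give the field $\mb Q(\varpi,z_1,z_2,\dots)$ the Gauss extension of the $2$-adic absolute value with $|\varpi|^4=|2|$ and $|z_j|=1$. Its completion $F$ is discretely valued, with prime element $\varpi$. The residue field is the rational function field $\kappa=\mb F_2(t,z_1,z_2,\dots)$, where $t$ is the residue of $c=2\varpi^{-4}$. Give $K=F(x)$ the Gauss extension with $|x|=1$; it has the same values as $F$ and the residue field $\kappa(x)$. Both $F$ and $K$ carry the identity as involution, and bars denote residues.

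On $K^4$ consider the norm $\|v\|=\max|v_j|$ and the symmetric bilinear form $\beta=\diag(1,s,x,xs)$, where $s=c-x^4$. For $v\in\kappa(x)^4$,
\[
\bar\beta(v,v)=(v_1+x^2v_2)^2+tv_2^2+x(v_3+x^2v_4)^2+txv_4^2 .
\]
This is an additive function of $v$. It is injective, since $1,t,x,tx$ are linearly independent over the field of squares in $\kappa(x)$. Its values lie in $\kappa_0(x)$, where $\kappa_0=\mb F_2(t,z_1^2,z_2^2,\dots)$.

A $\kappa_0$-basis of $\kappa_0(x)$ is countable and remains independent over $\kappa$, and the $z_j$ are independent over $\kappa_0$. Mapping this basis to the $z_j$, we get a $\kappa$-linear map $\bar\tau\colon\kappa(x)\to\kappa$ which is injective on $\kappa_0(x)$. Lift a $\kappa$-basis of $\kappa(x)$ to elements $f_j\in K$. Since $F$ is complete and discretely valued, successive approximation writes each $f\in K$ uniquely as a convergent series $\sum f_j\lambda_j$ with $\lambda_j\in F$, and $|f|=\max|\lambda_j|$. Hence $\bar\tau$ lifts to an $F$-linear map $\tau\colon K\to F$ with $|\tau(f)|\leq|f|$.

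Let $V$ be $K^4$ as a vector space over $F$, with $\sk vw=\tau(\beta(v,w))$, and write $q(v)=\sk vv$. For vectors of norm at most $1$, the residue of $\sk vw$ depends only on $\bar v$ and $\bar w$, and the residue of $q(v)$ determines $\bar v$. It follows that $|q(v)|=\|v\|^2$ for all $v$. So $V$ and $\beta$ are anisotropic, and
\begin{equation}\label{rigid}
\|v\|=1\ \text{ and }\ |q(w)-q(v)|<1\quad\text{imply}\quad\|w\|=1\ \text{ and }\ \bar w=\bar v .
\end{equation}

\emph{The structures.} Let $R=\End^\ast(K^4,\beta)$ and $L=\mb L(K^4,\beta)$. Both are faithfully represented in $V$; for $L$, note that $\tau\neq0$, so a $K$-subspace has the same orthogonal for both forms. The class $\mc S=\Pu\Sf(V)$ is closed under $\Pu$ and, by Lemma \ref{gram}(i), under $\Sf$. By Theorem \ref{approx} and Proposition \ref{los}, $R$ and $L$ belong to $\Ho\Rep(\mc S)$. We show that $R\notin\Rep(\mc S)$. Since $L$ is the ortholattice of principal right ideals of $R$, the quoted result then gives $L\notin\Rep(\mc S)$.

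Let $u,m\in R$ be the block diagonal matrices formed from two copies of
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and of}\quad\begin{pmatrix}x^2&s\\1&-x^2\end{pmatrix},
\]
respectively. They are self-adjoint, and $u^2=1$, $m^2=c$, $um+mu=2x^2$. So the self-adjoint elements $u$, $n=\varpi^2m$ and $y=\varpi x$ satisfy relations with integer coefficients:
\[
u^2=1,\qquad n^2=2,\qquad un+nu=2y^2 .
\]
Suppose that $R$ is faithfully represented in a member of $\mc S$. For each vector $v$ of this space, $w_1=uv$, $w_2=nv$ and $w_3=yv$ satisfy
\begin{equation}\label{three}
q(w_1)=q(v),\qquad q(w_2)=2q(v),\qquad q(w_3)=\sk{w_1}{w_2}.
\end{equation}
By the Theorem of \L o\'s, there is a finite-dimensional subspace $U\neq0$ of $V$ such that for each $v\in U$ the system \eqref{three} has a solution in $U$.

Let $v\in U$ have norm $1$, take such a solution, and put $v'=w_2\varpi^{-2}$ and $v''=w_3\varpi^{-1}$. Then $q(w_1)=q(uv)$ and $q(v')=q(mv)$ have absolute value $1$. By \eqref{rigid}, $w_1$ and $v'$ have the same residues as $uv$ and $mv$. Hence $q(v'')=\sk{w_1}{v'}$ has the same residue as $\sk{uv}{mv}=q(xv)$. By \eqref{rigid} again, $v''$ has the residue $x\bar v$.

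Thus $\bar U=\{\bar v\mid v\in U,\ \|v\|\leq1\}$ is a non-zero $\kappa$-subspace of $\kappa(x)^4$ closed under multiplication by $x$, and so it has infinite dimension. But $\dim_\kappa\bar U\leq\dim_FU$, since vectors with independent residues are independent. This is a contradiction.
\end{proof}

\end{document}
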